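\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eps{\varepsilon}
\renewcommand\O{\mathcal O}
\renewcommand\P{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\lct{lct}
\DeclareMathOperator\Val{Val}

\begin{document}

\title{On the values of Seshadri constants of adjoint line bundles\\ and their optimal lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Demailly \cite{Dem} proposed to measure the positivity of an ample line bundle at a point by its Seshadri constant; see \cite[Ch.~5]{PAG} for an account. We need the definition on singular spaces as well.

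\medskip
For an ample line bundle $A$ on a reduced projective scheme $X$ one sets
$$
\eps(A,x)=\inf_{C\ni x}\frac{A\cdot C}{\mult_xC}
\qquad\text{and}\qquad
\eps(A)=\inf_{x\in X}\eps(A,x),
$$
where $C$ runs over the irreducible curves through $x$.
\medskip

Every positive rational number is a Seshadri constant. Bauer and Szemberg \cite{BS} found that this changes for ample \emph{adjoint} bundles $A=K_X+L$ with $L$ nef. On a smooth $n$-fold these satisfy $\eps(A)\ge 2/(n^2+n+4)$, and on a smooth surface their Seshadri constants below $1$ belong to the increasing sequence $(m-1)/m$. The lower bound comes from effective global generation and has improved along with it \cite{AS,GL,Mur,Han}. The recent proof of Fujita's freeness conjecture \cite{OAI} leads to $1/(n+2)$. For surfaces and threefolds in any characteristic see \cite{Ro}, and for other restrictions on the values on surfaces see \cite{Og,HR}.

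In this note we strengthen the lower bound of \cite{BS} to a statement about the whole set of values, and we determine the optimal bound when singularities are allowed. Our results are the following.
\begin{enumerate}
\renewcommand\labelenumi{(\theenumi)}
\item For each $n$, the numbers $\eps(K_X+L,x)$, taken over all smooth $n$-folds and all their points, form a well-ordered set. Every accumulation point is a root of a rational number (Theorem~\ref{dcc}).
\item On smooth $n$-folds one always has $\eps(K_X+L)\ge 1/(n+1)$, although $(n+1)(K_X+L)$ can have base points (Theorem~\ref{smooth}).
\item On quasi-log canonical pairs the optimal bound is $1/(n+2)$. On semi-log canonical pairs it is $1/(n+1)$, provided one case of volume one is left aside (Theorem~\ref{singular} and Example~\ref{slc}).
\item Already on klt varieties no bound better than $1/n$ holds. On Gorenstein canonical varieties the optimal bound is $(1+o(1))/n$, even for $L=0$ (Corollary~\ref{optimal}).
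\end{enumerate}
We do not determine the optimal constant for smooth varieties of dimension $n\ge3$.

The lower bounds use a freeness criterion whose proof, given in Section~\ref{criterion}, adapts the method of \cite{OAI}. The ground field is $\C$, and all pairs have rational coefficients.

\section{Possible values of adjoint Seshadri constants}

We start with varieties in a bounded family. The use of semicontinuity here goes back to Oguiso \cite{Og}, and the last assertion is an observation of Steffens \cite{St}.

\begin{lemma}\label{family}
Fix positive integers $n,r,\delta$ and a point $p\in\P^r$. Let $Z$ run over the closed subsets of $\P^r$ that contain $p$, have dimension at most $n$, and are cut out by forms of degree $\delta$. Then the finite values of $\eps(\O_Z(1),p)$ form a closed and well-ordered subset of $\R$. Each such value $\lambda$ satisfies $\lambda^k\in\Q$ for some $k$ with $1\le k\le n$.
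\end{lemma}

\begin{proof}
These sets are the members $Z_t$ of a family over a variety $T$, namely an open subset of a space of tuples of forms. Put $e(t)=\eps(\O_{Z_t}(1),p)$. Let $\pi$ be the blow-up of $\P^r$ at $p$, let $E$ be its exceptional divisor, and let $Y_t=\pi^{-1}(Z_t)$.

For $\lambda>0$ the class $\pi^*\O(1)-\lambda E$ is nef on $Y_t$ if and only if $\lambda\le e(t)$. Since it is ample for small $\lambda$, it is ample on $Y_t$ if and only if $\lambda<e(t)$. Ampleness is open in proper families, flat or not \cite[Theorem~1.2.17]{PAG}. Therefore
$$
T_\lambda=\{t\in T: e(t)\le\lambda\}
$$
is Zariski closed for rational $\lambda$, and hence for real $\lambda$. A strictly decreasing sequence of values would give a strictly decreasing chain of closed subsets of $T$. So the values are well-ordered.

Suppose that values $\lambda_i=e(t_i)$ increase strictly to $\lambda<\infty$. Some irreducible component of $T_\lambda$ contains infinitely many $t_i$. It lies in no $T_{\lambda_i}$, so it has a point $t$ outside all of them, because $\C$ is uncountable. Then $e(t)=\lambda$, and the set of values is closed.

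Finally, for $\lambda=e(t)$ the class $\pi^*\O(1)-\lambda E$ is nef and not ample on $Y_t$. By the Nakai criterion for real classes \cite[Theorem~2.3.18]{PAG} it has degree zero on some subvariety of dimension $k\ge1$. This subvariety does not lie in $E$, so it is the strict transform of some $V\subset Z_t$, and $\deg V=\lambda^k\mult_pV$.
\end{proof}

\begin{theorem}\label{dcc}
Let $\mathcal E_n$ be the set of all numbers $\eps(K_X+L,x)$, where $X$ is a smooth projective variety of dimension $n$, $L$ is a nef line bundle with $K_X+L$ ample, and $x\in X$. Then $\mathcal E_n$ contains no infinite strictly decreasing sequence. Every accumulation point $\lambda\in\R$ of $\mathcal E_n$ satisfies $\lambda^k\in\Q$ for some $k$ with $1\le k\le n$.
\end{theorem}

\begin{proof}
The varieties $X$ do not form a bounded family, but we show that the part of $X$ which computes the Seshadri constant does.

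Put $A=K_X+L$. The bundle $B=(\binom{n+1}2+2)A$ is globally generated by \cite{AS}; see the proof of \cite[Theorem~3.2]{BS}. Kodaira vanishing gives $H^i(X,jA)=0$ for $i>0$ and $j\ge2$. Hence $H=(n+1)B$ is $0$-regular with respect to $B$, and its section ring is generated in degree one \cite[Theorem~1.8.5]{PAG}. So $|H|$ embeds $X$ as a projectively normal variety. By the same vanishing the ideal sheaf of $X$ is $(n+2)$-regular, and $X$ is cut out by forms of degree $n+2$. We have $H=bA$, where $b$ depends only on $n$.

Fix a positive integer $c$ and suppose that $\eps(A,x)<c$. Let $\Lambda$ be the intersection of all hyperplanes whose equation vanishes on $X$ to order at least $bc$ at $x$. Since $X$ is smooth,
$$
\dim\Lambda<r:=\binom{bc+n-1}{n}.
$$
A curve $C\subset X$ with $A\cdot C<c\mult_xC$ satisfies $H\cdot C<bc\mult_xC$, so it lies in each of these hyperplanes. Consequently
$$
b\cdot\eps(A,x)=\eps(\O_{X\cap\Lambda}(1),x).
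$$
We may regard $X\cap\Lambda$ as a subset of $\P^r$ cut out by forms of degree $n+2$. The numbers $b$ and $r$ depend only on $n$ and $c$. Thus Lemma~\ref{family} proves both assertions for $\mathcal E_n\cap(0,c)$, and $c$ was arbitrary.
\end{proof}

In particular the optimal lower bound in dimension $n$ is attained, and there is a gap to the right of every value. If $-K_X$ is nef, then every ample line bundle is adjoint, and we obtain:

\begin{corollary}
The Seshadri constants of all ample line bundles, at all points of all smooth projective $n$-folds with nef anticanonical bundle, form a well-ordered set.
\end{corollary}

\section{Seshadri constants of adjoint line bundles on smooth varieties}

Let $A$ be an ample line bundle on a smooth projective $n$-fold and let $y$ be a point. Choose local coordinates at $y$, and order the monomials first by degree and then lexicographically. The initial (that is, smallest) exponents of the sections of $kA$, divided by $k$, equidistribute as $k\to\infty$ in a convex body $\Omega_y\subset\R^n_{\ge0}$ of volume $A^n/n!$ \cite{LM}. Let $S(A,y)$ be the mean of $|\alpha|=\alpha_1+\dots+\alpha_n$ on $\Omega_y$. Since $A^n\ge1$, we have
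$$
S(A,y)\ge\frac n{n+1},
$$
with equality only if $\Omega_y$ is the unit simplex. In that case $\eps(A,y)=1$, because $\eps(A,y)$ is the largest $\lambda$ for which $\Omega_y$ contains $\lambda$ times the unit simplex \cite{KL}.

The following criterion is proved in Section~\ref{criterion}.

\begin{proposition}\label{free}
Let $X$ be a normal projective variety of dimension $n\ge1$. Let $\Delta\ge0$ be a $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier and $(X,\Delta)$ is klt at a point $x$. Let $N$ be an ample $\Q$-Cartier $\Q$-divisor with $N^d\cdot Z\ge1$ for every subvariety $Z\ni x$ of dimension $d\ge1$. Assume that either
\begin{itemize}
\item[\rm(i)] $N^n>1$, or
\item[\rm(ii)] $X$ is smooth, $\Delta=0$, $N$ is Cartier and $S(N,x)>n/(n+1)$.
\end{itemize}
If $M$ is a line bundle such that $M-(K_X+\Delta)-nN$ is nef, then $M$ has a section that is nonzero at $x$ and vanishes on the non-klt locus of $(X,\Delta)$.
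\end{proposition}

\begin{theorem}\label{smooth}
If $X$ is a smooth projective $n$-fold, $L$ is a nef line bundle and $K_X+L$ is ample, then
$$
\eps(K_X+L)\ge\frac1{n+1}.
$$
\end{theorem}

\begin{proof}
Put $A=K_X+L$ and let $C$ be a curve through a point $x$. Suppose first that $S(A,y)>n/(n+1)$ for all $y\in C$. By Proposition~\ref{free} the ample bundle $(n+1)A$ has no base point on $C$. So it has a section vanishing at $x$ but not on $C$, and $(n+1)A\cdot C\ge\mult_xC$. If $S(A,x)=n/(n+1)$, then $\eps(A,x)=1$. We may therefore assume that there is $y\in C$ with
$$
S(A,x)>\frac n{n+1}=S(A,y).
$$

Choose a rational number $c<n+1$ with $c\,S(A,x)>n$. For large $k$ take a basis $(s_i)$ of $H^0(kA)$ that has distinct initial exponents at $y$ and is adapted to the filtration by order at $x$. Put
$$
D=\frac{c}{k\,h^0(kA)}\sum_i\operatorname{div}(s_i)\sim_\Q cA .
$$
Then $\mult_xD>n$ for large $k$. The initial exponent of $D$ at $y$ tends to $\frac c{n+1}(1,\dots,1)$, so all its entries are eventually less than $1$. Degenerating to the initial monomial and using semicontinuity of log canonical thresholds, we see that $(X,D)$ is klt at $y$. Moreover $\nu=\mult_yD$ tends to $cn/(n+1)$. Hence for large $k$
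$$
c+(2n-\nu)<2n+1 .
$$

Let $\mathcal J$ be the multiplier ideal of $D\cdot\mathfrak m_y^{2n-\nu}$. It is contained in $\mathfrak m_x\cap\mathfrak m_y^{n+1}$, and $y$ is an isolated point of its zero set. Since $\eps(A,y)=1$, the last inequality and Nadel vanishing give $H^1(X,(2n+2)A\otimes\mathcal J)=0$. So the sections of $(2n+2)A$ vanishing at $x$ generate the $n$-jets at $y$. Their restrictions to $C$ then span a space of dimension at least $n+1$.

Vanishing to order two at $x$ imposes only $n$ further conditions. Thus some section of $(2n+2)A$ vanishes doubly at $x$ but not on $C$, and $(2n+2)A\cdot C\ge2\mult_xC$.
\end{proof}

\begin{remark}
Global generation alone cannot give this bound. For instance, $|3K_X|$ has a base point on a smooth surface of degree $10$ in $\P(1,1,2,5)$.
\end{remark}

\section{Seshadri constants of adjoint line bundles on singular varieties}

From now on the adjoint bundle $A$ is still a line bundle, but $K_X$ and $L$ need only be $\Q$-Cartier. The widest class we consider is that of projective quasi-log canonical (qlc) pairs $[X,\omega]$ in the sense of Ambro and Fujino \cite[Ch.~6]{F2}. Fujita-type freeness for them was proposed in \cite{FL}. We use only the following facts.
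\begin{itemize}
\item[(Q1)] A projective semi-log canonical (slc) pair $(X,\Delta)$ defines a qlc pair $[X,K_X+\Delta]$. Its strata are the irreducible components of $X$ and the images of the lc centres of the normalization \cite[Theorem~1.2]{F1}.
\item[(Q2)] If $W$ is a stratum of $[X,\omega]$, then $[W,\omega|_W]$ is qlc, and its strata are those of $X$ contained in $W$. If $M$ is a line bundle with $M-\omega$ ample, then $H^1(X,M\otimes\mathcal I_W)=0$ \cite[Theorem~6.3.5]{F2}.
\item[(Q3)] Let $[W,\omega]$ be irreducible, let $W'$ be the union of its proper strata, and let $\nu:Z\to W$ be the normalization. Then $\nu_*\mathcal I_{\nu^{-1}(W')}=\mathcal I_{W'}$ for the reduced structures. For every ample $\Q$-divisor $H$ on $Z$ there is $\Delta_Z\ge0$ such that $K_Z+\Delta_Z\sim_\Q\nu^*\omega+H$ and $(Z,\Delta_Z)$ has non-klt locus $\nu^{-1}(W')$ \cite[Theorems~1.9 and~1.10]{F3}.
\end{itemize}

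\begin{theorem}\label{singular}
Let $[X,\omega]$ be a projective qlc pair of dimension $n\ge1$, and let $A$ be an ample line bundle such that $L=A-\omega$ is nef.
\begin{itemize}
\item[\rm a)] We have $\eps(A)\ge 1/(n+2)$.
\item[\rm b)] If $[X,\omega]$ comes from an slc pair, then $\eps(A)\ge1/(n+1)$, except possibly when $X$ has a component $W$ with $A^n\cdot W=1$ and $L|_W\equiv0$.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to show that $mA$ is globally generated, where $m=n+2$ in a) and $m=n+1$ in b). Let $W$ be a minimal stratum through a given point $x$, let $d=\dim W$, and let $\nu:Z\to W$ be the normalization. By (Q2) all sections of $mA$ on $W$ extend to $X$. So we may assume $d\ge1$.

Suppose that $d\le m-2$. We apply (Q3) with $H=\frac12\nu^*A$. As $x\notin W'$, the map $\nu$ is an isomorphism over $x$, and $(Z,\Delta_Z)$ is klt there. Proposition~\ref{free}(i), with $N=\frac{m-3/2}{d}\,\nu^*A$, gives a section of $m\nu^*A$ that is nonzero at $x$ and vanishes on $\nu^{-1}(W')$. By (Q3) it descends to $W$.

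There remains the case $d=n$ of b). Write $\nu^*\omega=K_Z+\Theta$, where $\Theta$ is the sum of the conductor and the strict transform of the boundary. This pair is klt at $x$. Put $N=\nu^*(A+\frac1nL)$. Then $N^n>1$ unless $A^n\cdot W=1$ and $L\cdot A^{n-1}\cdot W=0$, which is the excluded case. So Proposition~\ref{free}(i) gives a section of $(n+1)\nu^*A$ that is nonzero at $x$ and vanishes on the conductor. Extended by zero to the other components, it descends to $X$.
\end{proof}

\begin{remark}\label{parity}
If $X$ is irreducible and has no boundary, then the excluded case requires $n$ to be even. Indeed, Riemann--Roch then gives
$$
\chi(kA)-\binom kn=\frac{n-2}2\cdot\frac{k^{n-1}}{(n-1)!}+\text{lower order terms},
$$
and this polynomial takes integer values.
\end{remark}

Both bounds are attained.

\begin{example}\label{slc}
Let $n\ge2$, $m=n+1$ and $P=z_1^m+\dots+z_n^m$. Consider the double cover of $\P^n$
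$$
X'=\{\eta^2=P^2+\xi^{2m}\}\subset\P(1^{n+1},m),
$$
where $\eta$ has weight $m$. The divisor $D=\{\xi=0\}$ has two components $D_\pm=\{\xi=0,\ \eta=\pm P\}\cong\P^{n-1}$. They meet along the Fermat hypersurface $F=\{P=0\}\subset\P^{n-1}$. Away from $F$ both $X'$ and $D$ are smooth. Along $F$ the pair $(X',D)$ is locally the product of a smooth germ with the toric surface $uv=\xi^{2m}$ and its toric boundary. So $(X',D)$ is log canonical, the different on $D_\pm$ is $F$, and $K_{X'}+D=\O(1)$.

We glue $D_+$ to $D_-$ by the automorphism $\gamma:z_1\mapsto\zeta z_1$, where $\zeta$ is a primitive $m$-th root of unity. Explicitly, let $R'$ be the graded coordinate ring of $X'$, and let $s_\pm\in\C[z_1,\dots,z_n]$ be the restrictions of $s\in R'$ to $D_\pm$. Put
$$
R=\{s\in R': s_+=\gamma^*s_-\},\qquad X=\operatorname{Proj}R .
$$
The ring $R$ contains $\xi R'$ and $z_1^m,z_2,\dots,z_n$. Hence it is finitely generated, and $X'\to X$ is the normalization. It also contains $z_1\bigl(P+\frac{\zeta-1}{\zeta+1}\eta\bigr)$, of degree $m+1$. At the common zero of $\xi,z_2,\dots,z_n$ on $X$, this element and $z_1^m$ are both nonzero. Therefore $A=\O_X(1)$ is an ample line bundle, and $A^n=2$.

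The module $R'/R$ embeds in $\C[z_1,\dots,z_n]$, so $R$ satisfies $S_2$. Outside the image of $F$, which has codimension two, $X$ has only double normal crossings. Since $\gamma$ preserves the different, $X$ is slc by \cite[Theorem~5.38]{Kol}, and $K_X\equiv A$.

Each point of $F$ lies on both $D_+$ and $D_-$, so it is identified with its image under $\gamma$. The line $\{z_3=\dots=z_n=0\}\subset D_+$ meets $F$ in $m$ points, which form one orbit of $\gamma$. It thus maps birationally onto a curve $C$ with $A\cdot C=1$ and a point of multiplicity at least $m$. Together with Theorem~\ref{singular}~b) this gives
$$
\eps(A)=\frac1{n+1}.
$$
The image $W$ of $D_+$ is a stratum of dimension $n-1$ containing $C$. Hence the qlc pair $[W,K_X|_W]$ satisfies
$$
\eps(A|_W)=\frac1{\dim W+2}.
$$
\end{example}

These examples are not normal. We show next that little changes for much milder singularities.

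\begin{lemma}\label{hypersurface}
Let $a,b,q\ge2$ be pairwise coprime, and let $c_1,\dots,c_n$ be divisors of $q$ with $c_n=q$. Assume that $ab=c_1+\dots+c_s+mq$, where $1\le s<n$ and $m\ge1$. Let $X\subset\P(c_1,\dots,c_n,b,a)$ be given, in coordinates $z_1,\dots,z_n,u,w$, by
$$
u^a=w^b+z_1\cdots z_s\sum_{i=1}^nz_i^{mq/c_i}.
$$
Then $X$ is a klt $n$-fold with $K_X=\O_X(ab-a-b-\sum_{i=1}^n c_i)$, and $A=\O_X(q)$ is an ample line bundle. If $kq\notin\N a+\N b$ for $0<k<m$, then $\eps(A)\le1/m$.
\end{lemma}

\begin{proof}
Write the equation as $u^a=w^b+g(z)$, and let $\hat X$ be the affine cone without its vertex. It is smooth outside the subset $\{u=w=0\}$, which has codimension two, so it is normal. The divisor $\{g=0\}$ has simple normal crossings on $\C^n\setminus0$. By inversion of adjunction along $\{w=0\}$, the divisor $G=\{w^b+g=0\}$ is log canonical on $\C^{n+1}\setminus0$. Hence $(1-\frac1a)G$ is klt, and so is the cyclic cover $\hat X$ \cite[Proposition~5.20]{KM}.

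At points of $\hat X$ with $z\ne0$, the order of the stabilizer in $\C^*$ divides $q$. It is trivial if in addition $(u,w)\ne0$. At points with $z=0$ both $u$ and $w$ are nonzero, and the stabilizer is trivial. So $\O_X(q)$ is invertible, and the action is free in codimension one. It follows that $X$ is klt and that $K_X$ is given by the adjunction formula.

The curve $C=\{z_1=\dots=z_{n-1}=0\}\subset X$ is normalized by $\P(1,q)\cong\P^1$, via $(u,w,z_n)=(t^b,t^a,z_n)$. Thus $A\cdot C=1$. Put $T=t^q/z_n$. The coordinate ring of $C\cap\{z_n\ne0\}$ is spanned by the powers $T^k$ with $kq\in\N a+\N b$. So $C$ has multiplicity at least $m$ at $T=0$.
\end{proof}

\begin{example}\label{klt}
For $n\ge2$ put
$$
a=2n-1,\qquad b=na-1,\qquad q=a^2-2 .
$$
Then $ab=nq+1$, and $a,b,q$ are pairwise coprime. Take $m=n$, $s=1$, $c_1=1$ and $c_2=\dots=c_n=q$. We get $K_X=\O_X(q-a-b)$, so $L=A-K_X$ is ample.

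Suppose that $kq=\alpha a+\beta b$ with $0<k<n$ and $\alpha,\beta\in\N$. Reduction modulo $a$ gives $\beta\equiv2k$, and hence $\beta\ge2k$. This is impossible, because $2b=q+a>q$. Therefore $\eps(A)\le1/n$.
\end{example}

\begin{example}\label{canonical}
Let $n$ be large, and let $m$ be the largest odd integer not exceeding $n-4\log_2n$. Let $q$ be the smallest power of $2$ greater than $m^2$. Put $a=m$ and $b=q+m$, so that $ab=m^2+mq$.

Let $m^2=c_1+\dots+c_s$ be the binary expansion. As further weights take the terms of the binary expansion of $q-2m$, and $m-3$ copies of $q$. These are at most $m-3+2\log_2q\le n$ weights in all. Split some of the further weights into halves repeatedly, keeping one copy of $q$, until there are exactly $n$. Then $\sum c_i=m^2+(m-2)q-2m$, and so
$$
K_X=\O_X(q)=A .
$$
Thus $X$ is Gorenstein and klt, hence canonical.

If $kq=\alpha m+\beta(q+m)$ with $k>0$ and $\alpha,\beta\in\N$, then $\beta<k$ and $\beta\equiv k$ modulo $m$. So $k\ge m$, and
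$$
\eps(K_X)\le\frac1m<\frac1{n-4\log_2n-2}.
$$
\end{example}

\begin{corollary}\label{optimal}
In dimension $n\ge2$, the infimum of $\eps(A)$ over all ample adjoint line bundles is
\begin{itemize}
\item[\rm a)] equal to $1/(n+2)$ for qlc pairs;
\item[\rm b)] equal to $1/(n+1)$ for irreducible slc varieties, if $n$ is odd or if one requires $A^n\ge2$;
\item[\rm c)] between $1/(n+2)$ and $1/n$ for klt varieties, and between $1/(n+1)$ and $1/n$ if one requires $L$ to be ample;
\item[\rm d)] equal to $(1+o(1))/n$ for Gorenstein canonical varieties, also if one requires $A=K_X$.
\end{itemize}
\end{corollary}

\section{Proof of the freeness criterion}\label{criterion}

We now prove Proposition~\ref{free}. The strategy is that of \cite{OAI}: one minimizes an exponential sum of vanishing orders, obtains a minimizer from the semicontinuity of thresholds, and excludes centres of positive dimension by a first variation and the Brunn--Minkowski inequality. Condition (ii) also appears there. We allow singularities, and we use sections of many degrees at once, weighted by an extra variable $\tau$. This lowers the cost of the construction from below $n+1$ to below $n$.

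\paragraph{The functional.}
Choose $h$ such that $hN$ is very ample and has a section $\sigma$ that vanishes on the non-klt locus but not at $x$. Then $U=\{\sigma\ne0\}$ is a closed subvariety of an affine space. For a large integer $\ell$ put
$$
t=n-1/\ell,\qquad J=\ell^2,\qquad k=h\ell^3,\qquad \kappa=k\ell .
$$
All constants below are independent of $\ell$. For $0\le j\le J$ let
$$
V_j=\sigma^{-jk/h}H^0(X,jkN)\subset\C[U],\qquad n_j=\dim V_j .
$$
Then $\C=V_0\subset V_1\subset\cdots\subset V_J$ and $V_1V_j\subset V_{j+1}$. The space $V_1$ contains the polynomials of degree at most $k/h$.

For $y\in U$ let $\Val_y$ be the set of quasi-monomial valuations whose closed centre contains $y$, including the trivial one. Let $a(v)$ be the log discrepancy with respect to $(X,\Delta)$. On a log resolution of $\Delta$ and finitely many ideals, each $v$ retracts to a monomial valuation. The retraction keeps the values on these ideals, does not increase $a(v)$, and does not shrink the centre \cite{JM}.

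Call a basis $s=(s_i)$ of $V_J$ \emph{graded} if $s_1=1$ and it contains a basis of each $V_j$. Let $j_i$ be the least $j$ with $s_i\in V_j$. For $\tau\ge0$ put
$$
\Phi_s(\tau,v)=\sum_ie^{-\tau j_i/\ell-v(s_i)/\kappa}
=\sum_{j=0}^J\omega_j\sum_{s_i\in V_j}e^{-v(s_i)/\kappa},
$$
where $\omega_j=e^{-\tau j/\ell}-e^{-\tau(j+1)/\ell}$ for $j<J$, and $\omega_J=e^{-\tau J/\ell}$. Define
$$
F_s(\tau,v)=\log\bigl(\kappa^{-n}\Phi_s(\tau,v)\bigr)+t\tau+a(v),
$$
$$
F=\min_sF_s,\qquad \mu(y)=\inf\{F(\tau,v):\tau\ge0,\ v\in\Val_y\}.
$$
The minimum over $s$ is attained by any graded basis adapted to the filtration defined by $v$. For such a basis the values of $v$ on the basis of $V_j$ are the numbers
$$
\lambda_{ji}(v)=\max\{v(W):W\subset V_j,\ \dim W=i\},\qquad 1\le i\le n_j,
$$
where $v(W)$ is the minimum of $v$ on $W$. Let $\phi_j(v)$ be the mean of $e^{-\lambda_{ji}(v)/\kappa}$ over $i$. The minimal value of $\Phi_s$ is then $\sum_j\omega_jn_j\phi_j(v)$.

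\paragraph{Step 1: existence of minimizers.}
On a fixed log resolution, the pull-backs of members of $|jkN|$ have multiplicity $O(jk)$ at every point. Since $(U,\Delta)$ is klt, there is therefore $C\ge1$ with $v(f)\le Cjk\,a(v)$ for $0\ne f\in V_j$. Hence
\begin{equation}\label{izumi}
\phi_j(v)\ge e^{-Ca(v)j/\ell}.
\end{equation}
Using $\Phi_s\ge e^{-\tau j/\ell}n_j\phi_j(v)$ with $j=\lfloor\ell/(4C)\rfloor$, we obtain
\begin{equation}\label{coercive}
F(\tau,v)\ge\tfrac14(\tau+a(v))-O(1).
\end{equation}

Let $G$ be the product of Grassmannians that parametrizes tuples $W=(W_{ji})$ with $W_{ji}\subset V_j$ of dimension $i$. For a rational vector $\lambda=(\lambda_{ji})\ge0$ and for $b\ge0$, consider the following condition on $(W,y)\in G\times U$:
\begin{equation}\label{closed}
\text{some } v\in\Val_y \text{ satisfies } a(v)\le b \text{ and } v(W_{ji})\ge\lambda_{ji}\text{ for all } j,i .
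\end{equation}
For $\lambda\ne0$ and sufficiently divisible $p$, it says that the ideal $\sum_{\lambda_{ji}>0}(W_{ji})^{p/\lambda_{ji}}$ has log canonical threshold at most $b/p$ at $y$. Thresholds on a klt pair are lower semicontinuous in families (see \cite{Amb}), so \eqref{closed} is a Zariski closed condition. Now $G$ is projective, and $F$ depends continuously and monotonically on $a(v)$ and the $\lambda_{ji}(v)$. It follows that for every $c$
\begin{equation}\label{semicont}
\{y\in U:\mu(y)<c\}\ \text{ is a countable union of closed subsets.}
\end{equation}

Take a minimizing sequence for $\mu(x)$. By \eqref{coercive} we may assume that $\tau$, $a(v)$ and the $\lambda_{ji}(v)$ converge. Approximate the limit of $(\lambda_{ji}(v))$ from below by rational vectors, and the limit of $a(v)$ from above. With $y=x$, condition \eqref{closed} gives a decreasing sequence of nonempty closed subsets of $G$. Let $W$ be a common point, and retract the corresponding valuations to a log resolution of the ideals $(W_{ji})$. The monomial valuations in $\Val_x$ on this resolution with bounded $a$ form a compact set. So a subsequence converges, and $\mu(x)$ is attained. We call a pair $(\tau,v)$ that attains it a \emph{minimizer}.

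\paragraph{Step 2: growth of the spaces $V_j$.}
Let $Z\subset U$ be a subvariety of dimension $d\ge1$ whose closure has degree at least $\delta\in\N$ with respect to $hN$. At a smooth point of $Z$ choose affine linear functions as local coordinates, and fix a monomial order. Let $\Gamma\subset\N^d$ be the set of initial exponents of $V_1|_Z$. We claim that every finite nonempty $S\subset\N^d$ satisfies
\begin{equation}\label{bm}
|S+\Gamma|^{1/d}\ge|S|^{1/d}+(\delta/d!)^{1/d}\,(k/h-d-\delta).
\end{equation}

Let $\Gamma'$ be the set of initial exponents of the polynomials of degree at most $k/h-d$ on $Z$. For general linear functions $\xi_0,\dots,\xi_d$, the function $\xi_0$ on $Z$ has degree at least $\delta$ over $\C(\xi_1,\dots,\xi_d)$. So the monomials of degree less than $\delta$ in $\xi_0$ are linearly independent, and $|\Gamma'|\ge\delta(k/h-d-\delta)^d/d!$. Also $\Gamma'+\{0,1\}^d\subset\Gamma$. The Brunn--Minkowski inequality for $S+[0,1]^d$ and $\Gamma'+[0,1]^d$ now gives \eqref{bm}.

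Take $Z=U$ and $\delta=h^nN^n$, and let $S$ be the set of initial exponents of $\{f\in V_j:v(f)\ge\kappa\lambda\}$. Write the dimension of this space as $q_j(\lambda)n_j$. Since $n_j^{1/n}=(N^n/n!)^{1/n}jk+O(1)$, inequality \eqref{bm} gives $q_{j+1}(\lambda)\ge q_j(\lambda)-O(1/k)$. As $\phi_j(v)=\int_0^\infty(1-q_j(\lambda))e^{-\lambda}d\lambda$ and $J/k=O(1/\ell)$, we get, uniformly in $v$,
\begin{equation}\label{monotone}
\phi_{j'}(v)\le\phi_j(v)+O(1/\ell)\qquad\text{for } 1\le j\le j'\le J .
\end{equation}

\paragraph{Step 3: there is $\tau_0\in(0,1)$ such that, for large $\ell$, all minimizers have $\tau\le\tau_0$.}
Suppose that $\tau_\ell\to\tau>0$ and that $\phi_{\lceil u\ell\rceil}(v_\ell)\to\phi(u)$ for all $u>0$, as $\ell\to\infty$. By dominated convergence,
\begin{equation}\label{limit}
F(\tau_\ell,v_\ell)-a(v_\ell)\longrightarrow\log N^n+n\tau-n\log\tau+\log\Psi(\tau),
\end{equation}
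where
$$
\Psi(\tau)=\int_0^\infty\phi(u)\,\frac{\tau^{n+1}u^ne^{-\tau u}}{n!}\,du .
$$

We first show that
\begin{equation}\label{gap}
\limsup_{\ell\to\infty}\mu(x)<n+\log N^n .
\end{equation}
In case (i), let $y\in U$ be a smooth point outside $\Delta$. For an adapted basis we have $\Phi_s(0,\ord_y)\le\sum_{\alpha\in\N^n}e^{-|\alpha|/\kappa}\le(\kappa+1)^n$. So $\mu(y)<n+n/\kappa$. By \eqref{semicont} the same holds at $x$, which gives \eqref{gap}. In case (ii), formula \eqref{limit} shows that $F(1,\lambda\ord_x)$ tends to
$$
n+\log N^n+n\lambda+\log\bigl(\text{mean of }(1+\lambda|\alpha|)^{-n-1}\text{ on }\Omega_x\bigr).
$$
The derivative at $\lambda=0$ is $n-(n+1)S(N,x)<0$, and \eqref{gap} follows again.

By \eqref{coercive} and \eqref{gap}, both $\tau$ and $a(v)$ are bounded on minimizers. If the assertion of this step fails, there is a sequence of minimizers $(\tau_\ell,v_\ell)$ with $\tau_\ell\to\tau_*\ge1$. By \eqref{monotone} and Helly's selection theorem we may assume that a limit $\phi$ as above exists and is non-increasing. By \eqref{izumi}, $\phi(u)\to1$ as $u\to0$. If $\phi\equiv1$, then \eqref{limit} contradicts \eqref{gap}. So $\phi$ is not constant. Now $\Psi'(\tau)$ is minus the covariance of $\phi(u)$ and $u$ for the probability density above, so it is positive. The right side of \eqref{limit} therefore has positive derivative at $\tau_*$. But $\tau_*$ minimizes it, because $\tau_\ell$ minimizes $F(\,\cdot\,,v_\ell)$. This is a contradiction.

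\paragraph{Step 4: for large $\ell$, every minimizer has centre $\{x\}$.}
Let $(\tau,v)$ be a minimizer whose centre $Z$ has dimension $d\ge1$. On a suitable log resolution, $v$ is monomial with positive weights $w_1,\dots,w_c$ along a stratum $\tilde Z$, locally given by $z_1=\dots=z_c=0$. We allow $c=0$. Take a general point of $\tilde Z$, with image $y\in Z$, and affine linear local coordinates $t_1,\dots,t_d$ of $Z$ at $y$. Complete these functions to local coordinates $z_1,\dots,z_{n-d},t_1,\dots,t_d$ on the resolution, and put $w_i=0$ for $i>c$.

Order the monomials $z^\alpha t^\beta$ by $w\cdot\alpha$, then by $|\beta|$, and then lexicographically. Choose a graded basis $s$ with distinct initial exponents $(\alpha_i,\beta_i)$. It is adapted to $v$. Let $p_i$ be the $i$-th term of $\Phi_s(\tau,v)$ divided by the whole sum. Let $v_\eta$ be the monomial valuation with weights $w$ on the $z_i$ and $\eta>0$ on the $t_i$. Then $v_\eta\in\Val_y$ and $a(v_\eta)=a(v)+d\eta$, and for small $\eta$ we have $v_\eta(s_i)=v(s_i)+\eta|\beta_i|$. We will prove that
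\begin{equation}\label{moment}
\sum_ip_i|\beta_i|/\kappa>d .
\end{equation}
Then $F_s(\tau,v_\eta)<F_s(\tau,v)$ for small $\eta$. So $\mu(y)<\mu(x)$ for general $y\in Z$. As $x\in Z$, this contradicts \eqref{semicont}.

Fix $\alpha$, and put $S_j=\{\beta_i:\alpha_i=\alpha,\ j_i\le j\}$ and $f_j=(d!\,|S_j|)^{1/d}/\kappa$. The restriction of an element of $V_1$ to $\tilde Z$ is a power series in the $t_i$ alone. Hence $S_j+\Gamma\subset S_{j+1}$. Applying \eqref{bm} with $\delta=h^d$, we find $\theta=1-O(1/k)$ such that
$$
f_{j+1}\ge f_j+\theta/\ell\qquad\text{whenever } f_j>0 \text{ and } j<J .
$$
Summation by parts gives
$$
\sum_{j\le J}\omega_jf_j^{d+1}\ \ge\ \sum_{j<J}e^{-\tau(j+1)/\ell}\bigl(f_{j+1}^{d+1}-f_j^{d+1}\bigr)
\ \ge\ \frac{(d+1)\theta}\ell\sum_{j<J}e^{-\tau(j+1)/\ell}f_j^d .
$$
Call $\alpha$ \emph{early} if $S_j\ne\emptyset$ for some $j\le J/2$. Then $f_J\ge\theta\ell/2$. Since $\omega_j=(e^{\tau/\ell}-1)e^{-\tau(j+1)/\ell}$ for $j<J$, Step~3 gives for early $\alpha$
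$$
(d+1)\,\frac{\sum_j\omega_jf_j^d}{\sum_j\omega_jf_j^{d+1}}
\le\frac{\ell(e^{\tau/\ell}-1)}\theta+\frac{d+1}{f_J}\le\tau_0+O(1/\ell).
$$

Comparing $S_j+[0,1]^d$ with the simplex of the same volume, we see that
$$
\sum_{\beta\in S_j}\frac{|\beta|+d/2}\kappa\ge\frac d{d+1}\,|S_j|\,f_j .
$$
Moreover $v(s_i)$ is constant among the indices with $\alpha_i=\alpha$. So for early $\alpha$, the $p$-weighted mean of $|\beta_i|/\kappa$ over these indices is at least $d/\tau_0-O(1/\ell)$. Minimality in $\tau$ gives $\sum p_ij_i/\ell\le t$. Hence the indices whose $\alpha_i$ is not early have total weight at most $2t/\ell$. As $\tau_0<1$, this proves \eqref{moment} for large $\ell$.

\paragraph{Step 5: construction of the section.}
Fix a large $\ell$, a minimizer $(\tau,v)$ and a graded basis $s$ adapted to $v$. For a probability vector $p=(p_i)$ and a valuation $w$ put
$$
\deg p=\sum p_ij_i/\ell,\qquad w(p)=\sum p_iw(s_i)/\kappa,\qquad
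\mathcal H(p)=-\sum p_i\log p_i-n\log\kappa .
$$
Let $\mathcal P$ be the set of all $p$ with $\deg p\le t$ and $\mathcal H(p)>\mu(x)$. By concavity of the logarithm,
$$
\mu(x)=F_s(\tau,v)\ge\mathcal H(p)+\tau(t-\deg p)+a(v)-v(p).
$$
So $v(p)>a(v)$ for all $p\in\mathcal P$.

Now let $w\in\Val_x$ have a centre of positive dimension. The function $F_s(\tau',\lambda w)$ attains its minimum on $\tau',\lambda\ge0$. By Step~4 this minimum exceeds $\mu(x)$. Let $p$ consist of the normalized terms of $\Phi_s$ at the minimum. The first order conditions say that $\deg p\le t$ and $w(p)\le a(w)$, with equality if $\tau'>0$ or $\lambda>0$ respectively. Hence the minimum equals $\mathcal H(p)$, and $p\in\mathcal P$. Move a little weight to $s_1=1$ and approximate. This gives a rational $p\in\mathcal P$, which satisfies $w(p)<a(w)$ if $w$ is nontrivial.

On a log resolution of the $s_i$, the monomial valuations $w\in\Val_x$ with $a(w)=1$ and centre of positive dimension form a compact set. By retraction there is therefore a finite nonempty set $\mathcal P_0\subset\mathcal P$ of rational vectors with $\min_{p\in\mathcal P_0}w(p)<a(w)$ for every nontrivial $w$ as above.

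For sufficiently divisible $b$, the functions $\prod_is_i^{bp_i/\kappa}$ with $p\in\mathcal P_0$ extend to sections of $btN$. Let $\mathfrak a$ be their base ideal. Then $(X,\Delta,\mathfrak a^{1/b})$ is not klt at $x$, as $v$ shows, and it is klt in a punctured neighbourhood of $x$. Since $t<n$, the divisor $M-(K_X+\Delta)-tN$ is ample. Nadel vanishing gives
$$
H^1\bigl(X,M\otimes\mathcal J(X,\Delta,\mathfrak a^{1/b})\bigr)=0 .
$$
So $M$ has a section that is nonzero at $x$ and vanishes on the rest of the zero scheme of this multiplier ideal. That rest contains the non-klt locus of $(X,\Delta)$. \qed

\begin{thebibliography}{OAI}\small

\bibitem[Amb]{Amb} F.~Ambro, Variation of log canonical thresholds in linear systems, Int. Math. Res. Not. (2016).

\bibitem[AS]{AS} U.~Angehrn, Y.-T.~Siu, Effective freeness and point separation for adjoint bundles, Invent. Math. 122 (1995).

\bibitem[BS]{BS} Th.~Bauer, T.~Szemberg, On the Seshadri constants of adjoint line bundles, arXiv:1011.0979.

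\bibitem[Dem]{Dem} J.-P.~Demailly, Singular Hermitian metrics on positive line bundles, Lecture Notes in Math. 1507 (1992).

\bibitem[F1]{F1} O.~Fujino, Fundamental theorems for semi log canonical pairs, Algebr. Geom. 1 (2014).

\bibitem[F2]{F2} O.~Fujino, Foundations of the minimal model program, MSJ Memoirs 35, 2017.

\bibitem[F3]{F3} O.~Fujino, Cone theorem and Mori hyperbolicity, arXiv:2102.11986.

\bibitem[FL]{FL} O.~Fujino, H.~Liu, Fujita-type freeness for quasi-log canonical curves and surfaces, arXiv:1804.11141.

\bibitem[GL]{GL} L.~Ghidelli, J.~Lacini, Logarithmic bounds on Fujita's conjecture, Proc. Lond. Math. Soc. (2024).

\bibitem[Han]{Han} J.~Han, A linear bound for Fujita's freeness conjecture, arXiv:2609.01574.

\bibitem[HR]{HR} B.~Harbourne, J.~Ro\'e, Discrete behavior of Seshadri constants on surfaces, arXiv:0709.3937.

\bibitem[JM]{JM} M.~Jonsson, M.~Musta\c t\u a, Valuations and asymptotic invariants for sequences of ideals, Ann. Inst. Fourier 62 (2012).

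\bibitem[Kol]{Kol} J.~Koll\'ar, Singularities of the minimal model program, Cambridge University Press, 2013.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, Birational geometry of algebraic varieties, Cambridge University Press, 1998.

\bibitem[KL]{KL} A.~K\"uronya, V.~Lozovanu, Infinitesimal Newton--Okounkov bodies and jet separation, Duke Math. J. 166 (2017).

\bibitem[PAG]{PAG} R.~Lazarsfeld, Positivity in algebraic geometry I, II, Springer, 2004.

\bibitem[LM]{LM} R.~Lazarsfeld, M.~Musta\c t\u a, Convex bodies associated to linear series, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[Mur]{Mur} T.~Murayama, Moving Seshadri constants and effective Fujita-type conjectures, arXiv:2408.06530.

\bibitem[Og]{Og} K.~Oguiso, Seshadri constants in a family of surfaces, Math. Ann. 323 (2002).

\bibitem[OAI]{OAI} OpenAI, Fujita's freeness conjecture, preprint, September 2026, github.com/openai/math.

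\bibitem[Ro]{Ro} L.~R\"osler, On Seshadri constants of adjoint divisors on surfaces and threefolds in arbitrary characteristic, arXiv:2601.16094.

\bibitem[St]{St} A.~Steffens, Remarks on Seshadri constants, Math. Z. 227 (1998).

\end{thebibliography}

\end{document}
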